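# QUANTIZATION OF SOLITON COMPLEXES IN THE DISPERSIVE DOUBLE SINE-GORDON EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radiationless $4\pi$-kinks (soliton complexes) of the double sine-Gordon equation with fourth-order dispersion are studied rigorously for all values $h\ge0$ of the external field. The known explicit complex is shown to have the largest eigenvalue. All but finitely many complexes lie on a series of analytic branches, exactly one for each large integer $n$. They obey a single quantization rule, uniform in $h$, in which the radiation trapped between the two kinks acts as an addition to the field. In zero field the eigenvalues decay as $1/(2n)$, and not as $2/n^2$ as proposed earlier. The conjectured order $h^{-2}$ in a strong field is proved for every level.

PACS numbers: 05.45.Yv, 02.30.Hq, 02.30.Mv.

## 1. INTRODUCTION

A kink moving through a dispersive medium is usually in resonance with linear waves and loses energy to them. Two kinks can avoid this loss if the waves they emit cancel. The effect was seen in simulations of the sine-Gordon lattice [1] and of continuum models [2], and one such solution is known in closed form [3].

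Bogdan, Kosevich and Maugin [4] called these states soliton complexes and reduced their study to the nonlinear eigenvalue problem

$$\alpha u_{zzzz}+u_{zz}=\sin u+2h\sin\frac u2,\qquad u(-\infty)=0,\quad u(+\infty)=4\pi . \tag{1}$$

They found one exact eigenvalue for every $h\ge0$ and computed further eigenvalues numerically. They also proposed an approximate formula, which behaves as $2n^{-2}(1+h)^{-2}$ for large $n$, and conjectured that every eigenvalue decays as $h^{-2}$. Further numerical results for $h=0$ are given in [5,6].

Two mechanisms are known to produce infinite series of such solutions. The first is interference between two complex singularities of the unperturbed profile [7,8]. Baldomá, Guardia and Pelinovsky [9] proved that it yields a sequence of homoclinic orbits in a fourth-order equation with a polynomial nonlinearity. Barrio, Gelfreich, Lázaro and Pacha [10] studied a related series by complex matching, and observed numerically that its members are simple and that there are no others. The second mechanism binds two distant humps through their radiation [11,12]. A sequence of this kind was constructed rigorously in the three-body problem [13].

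The theorems of [9,13] give the existence and asymptotics of a sequence with all other parameters fixed. Equation (1) contains both mechanisms, and it degenerates at both ends of the field range. As $h\to0$ the unperturbed profile breaks into two kinks, and as $h\to\infty$ its singularities merge.

The aim of this paper is to treat the whole range $0\le h<\infty$ at once. We determine the upper edge of the spectrum exactly. We also prove the existence, uniqueness and completeness of the highly excited states, together with a quantization rule that is uniform through both degenerations.

Several of our tools are borrowed. Matching at a complex singularity goes back to [14,15], and the auxiliary solution placed between singularities is an idea of [9]. The link between a vanishing Stokes constant and convergence of a formal series is standard, see [10]. Analytic continuation was used to exclude connecting orbits by Amick and McLeod [16]. The reduction of order is a variant of those in [4,17].

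## 2. DISPERSIVE MODELS AND THEIR SPECTRUM

### A. Statement of results

The two models of [4] are

$$u_{tt}-u_{xx}-\beta u_{xxxx}+\sin u+2h\sin\frac u2=0 \tag{2}$$

and its regularized version, with $u_{xxtt}$ in place of $u_{xxxx}$. Waves depending on $z=(x-Vt)/\sqrt{1-V^2}$, $|V|<1$, satisfy (1) with $\alpha=\beta/(1-V^2)^2$ and $\alpha=\beta V^2/(1-V^2)^2$, respectively.

A *complex* is a solution of (1) whose first three derivatives vanish at infinity. A number $\alpha>0$ for which a complex exists is an *eigenvalue*. The exact complex of [4] is

$$u=8\arctan e^{z\sqrt{h+2/3}},\qquad \alpha=\alpha_*(h)=\frac{3}{(2+3h)^2}. \tag{3}$$

**Theorem 1.** *For every $h\ge0$ there is no eigenvalue larger than $\alpha_*(h)$. For $h=0$ there is no $2\pi$-kink at any $\alpha>0$.*

Introduce the notation

$$\omega=[\alpha(1+h)]^{-1/2},\qquad \Omega=\sqrt{\omega^2+2},\qquad R=\operatorname{arsinh}h^{-1/2}\in(0,\infty]. \tag{4}$$

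**Theorem 2.** *There are constants $\Theta>0$, $c_0>0$, an integer $n_0$, and real-analytic functions $\alpha_{n_0}(h)>\alpha_{n_0+1}(h)>\dots$ on $0\le h<\infty$ with the following properties.*

*(a) Each $\alpha_n(h)$ is an eigenvalue, and every eigenvalue below $c_0(1+h)^{-2}$ is one of them. For each $h$ there are only finitely many other eigenvalues.*

*(b) At $\alpha=\alpha_n(h)$,*

$$\Omega\,\operatorname{arsinh}\frac1{\sqrt{h+\nu}}=\pi\Big(n-\frac12\Big)+o(1),\qquad \nu=\big(\Theta^2+o(1)\big)\,\omega^2e^{-\pi\omega}. \tag{5}$$

*Both terms $o(1)$ tend to zero as $n\to\infty$, uniformly in $h\ge0$.*

### B. General properties

From now on $x=z\sqrt{1+h}$ and $\mu=h/(1+h)=\operatorname{sech}^2R$. Equation (1) becomes

$$\omega^{-2}u_{xxxx}+u_{xx}=\Pi'(u),\qquad \Pi=(1-\mu)(1-\cos u)+4\mu\Big(1-\cos\frac u2\Big). \tag{6}$$

The remarks of this subsection hold for $0\le\mu\le1$. On a complex the first integral gives

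$$\omega^{-2}\big(u_xu_{xxx}-\tfrac12u_{xx}^2\big)+\tfrac12u_x^2=\Pi(u). \tag{7}$$

For $U=u+\omega^{-2}u_{xx}$ it follows that

$$U_x^2=2\Pi+\omega^{-2}u_{xx}^2+\omega^{-4}u_{xxx}^2,\qquad u_xU_x=\Pi+\tfrac12u_x^2+\tfrac12\omega^{-2}u_{xx}^2 . \tag{8}$$

Thus $U_x$ never vanishes on a nonconstant solution, and $u$ is monotone in the same direction as $U$.

The equilibrium $u=0$ has exponents $\pm\kappa$ and $\pm ik$, where $k^2-\kappa^2=k^2\kappa^2=\omega^2$. The first integral is definite on the centre manifold. Hence the only orbits that tend to $0$ as $x\to-\infty$ are the two branches of the one-dimensional unstable manifold. We call the increasing branch the *separatrix*.

A complex must coincide with the separatrix, so it is unique up to translation. The symmetry $u(x)\mapsto4\pi-u(-x)$ then shows that $u-2\pi$ is odd about some point. Therefore **$\alpha$ is an eigenvalue if and only if the separatrix has a point where $u=2\pi$ and $u_{xx}=0$.**

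To lower the order, take a reference function $u_0(t)$ and put

$$u=u_0(t),\qquad u_x=p_0(t)\rho(t)^{2/3},\qquad p_0=u_0',\qquad g=p_0'/p_0 . \tag{9}$$

Here $t$ is a new coordinate along the profile, and $dt/dx=\rho^{2/3}$. Differentiation gives

$$u_{xx}=p_0\big(g\rho^{4/3}+\tfrac23\rho^{1/3}\rho'\big),\qquad u_xu_{xxx}-\tfrac12u_{xx}^2=\tfrac23p_0^2\rho^{5/3}\mathcal L\rho, \tag{10}$$

where $\mathcal L\rho=\rho''+2g\rho'+G\rho$ and $G=\frac32g'+\frac34g^2$.

## 3. THE EXACT COMPLEX AS THE EDGE OF THE SPECTRUM

Let $\lambda>0$ solve $\alpha\lambda^4+\lambda^2=1+h$, and put $\xi=\lambda z$ and $\sigma=\sin^2(u/4)$. Equation (1) takes the form

$$u_{\xi\xi\xi\xi}+bu_{\xi\xi}=\frac{d}{du}\big[8\sigma(1+b-\gamma\sigma)\big],\qquad b=\frac1{\alpha\lambda^2},\quad \gamma=\frac1{\alpha\lambda^4}. \tag{11}$$

The quantity $\alpha\lambda^4=1+h-\lambda^2$ increases with $\alpha$ and equals $1/3$ at $\alpha_*$. So $\alpha>\alpha_*$ means $\gamma<3$. A $2\pi$-kink at $h=0$, multiplied by two, is a complex of (11) with $\gamma=0$. Both parts of Theorem 1 therefore follow if we exclude complexes for $0\le\gamma<3$.

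Take $u_0=8\arctan e^t$ in (9), with $\xi$ in place of $x$. Then $p_0=4\operatorname{sech}t$, $\sigma=\operatorname{sech}^2t$ and $g=-\tanh t$. The first integral of (11) becomes

$$\rho''+2g\rho'+Q(\rho,\sigma)=0,\qquad Q=\tfrac34\big[(1-3\sigma)\rho+b\rho^{-1/3}-(1+b-\gamma\sigma)\rho^{-5/3}\big]. \tag{12}$$

For $\gamma=3$ and any $b>0$ this has the solution $\rho=1$, that is, $u=8\arctan e^\xi$.

*Convergence of the tail series.* Seek the separatrix in the form

$$u=\sum_{j\ge0}(-1)^jc_je^{(2j+1)\xi},\qquad c_0=8. \tag{13}$$

The series $v=\sum c_je^{(2j+1)\xi}$ must then satisfy

$$v_{\xi\xi\xi\xi}+bv_{\xi\xi}=\frac d{dv}\Big[8(1+b)\sinh^2\frac v4+8\gamma\sinh^4\frac v4\Big].$$

The Taylor coefficients of the right side are nonnegative and nondecreasing in $\gamma$. For $j\ge1$ the coefficient $c_j$ is a polynomial with nonnegative coefficients in these numbers and in $c_0,\dots,c_{j-1}$, divided by $(2j+1)^4+b(2j+1)^2-1-b>0$.

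By induction, $c_j$ lies between zero and its value $8/(2j+1)$ at $\gamma=3$. Hence (13) converges for $\operatorname{Re}\xi<0$.

*Position of the centre.* By (13), $\rho$ is analytic in $\sigma$ near $\sigma=0$, and (12) gives

$$\rho=1+\frac{3(3-\gamma)}{4(b+10)}\,\sigma+O(\sigma^2).$$

So $\rho>1$ near $t=-\infty$. The function $E=\frac12\rho'^2+\int_1^\rho Q(r,\sigma)\,dr$ vanishes at $t=-\infty$, and

$$E'=-2g\rho'^2+\tfrac34\sigma'\int_1^\rho(\gamma r^{-5/3}-3r)\,dr<0\qquad\text{if } t<0,\ \rho>1 .$$

At a first return to $\rho=1$ with $t\le0$ we would have both $E<0$ and $E=\frac12\rho'^2$, which is impossible. Thus $dt/d\xi>1$ up to $t=0$. Since $t-\xi\to0$ at $-\infty$, the separatrix reaches $u=2\pi$ at a point $\xi_c<0$.

*Conclusion.* Suppose the separatrix is a complex. Then $u(\xi)=4\pi-u(2\xi_c-\xi)$. The left side is analytic for $\operatorname{Re}\xi<0$ and the right side for $\operatorname{Re}\xi>2\xi_c$, and these half-planes overlap. So $u$ is entire and $2\pi i$-periodic, with finite limits as $\operatorname{Re}\xi\to\pm\infty$. By Liouville's theorem it is constant, a contradiction. This proves Theorem 1.

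It follows that the eigenvalues are isolated. Indeed, suppose $U$ stayed below $2\pi$ on the separatrix. Since $U_{xx}=\Pi'(u)$ is bounded, $U_x$ would tend to zero. By (8) the separatrix would then be a $2\pi$-kink with $h=0$, which has been excluded.

So the separatrix crosses $U=2\pi$ once, transversally. The value of $u_{xx}$ at the crossing is analytic in $\alpha\in(0,\infty)$. It vanishes exactly at the eigenvalues, and it is nonzero for $\alpha>\alpha_*$. Hence **for each $h$ the eigenvalues can accumulate only at $\alpha=0$.**

## 4. RADIATION OF THE LEADING KINK

### A. Slowly varying solutions

Now take as reference function the wobbler, which solves $p_0^2=2\Pi(u_0)$:

$$u_0=4\arctan e^t+4\arctan e^{t-2R},\qquad p_0=2\operatorname{sech}t+2\operatorname{sech}(t-2R). \tag{14}$$

The second terms are absent when $h=0$. We have $g=-\tanh t+\tanh(t-R)-\tanh(t-2R)$. By (10), Eq. (7) becomes

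$$\mathcal L\rho=\omega^2N(\rho),\qquad N(\rho)=\tfrac34\big(\rho^{-5/3}-\rho^{-1/3}\big), \tag{15}$$

with $N(1)=0$, $N'(1)=-1$ and $N''(1)=3$. Conversely, where $p_0\neq0$ a solution of (15) gives a solution of (6) and (7).

The poles of $g$ lie at $\{0,R,2R\}+i\pi(\mathbb Z+\frac12)$. Let $d(t)$ be the smaller of $1$ and the distance to them. Uniformly in $R$ we have $|g|\le C/d$ and $|g'|+|G|\le C/d^2$.

To control derivatives with respect to $\omega$, we let $\omega$ be complex. Fix $\omega_0>0$ and assume

$$\Lambda=\omega_0\min(1,R)\gg1,\qquad |\omega-\omega_0|\le\omega_0\Lambda^{-1/2}.$$

In Sections 4 and 5, $o(1)$ refers to $\Lambda\to\infty$, and all estimates are uniform in $R$ and $\omega$.

For a large fixed $K$ put $y_0=\pi/2-K/\omega_0$ and

$$D_0=\{\operatorname{Re}t\le0,\ |\operatorname{Im}t|\le y_0+|\operatorname{Re}t|\},$$

$$D_1=\{0\le\operatorname{Re}t\le R,\ |\operatorname{Im}t|\le y_0+\min(\operatorname{Re}t,\,R-\operatorname{Re}t)\}.$$

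**Lemma 1.** *Equation (15) has solutions $\rho_0$ on $D_0$ and $\rho_1$ on $D_1$, analytic in $(t,\omega)$ and real for real $(t,\omega)$, such that*

$$|\rho_j-1|+|\rho_j'/\omega|\le C(\omega_0d)^{-2}. \tag{16}$$

*The constant $C$ does not depend on $K$.*

The proof is in Appendix A. For real $\omega$, the solution $\rho_0$ describes an increasing orbit that tends to the origin as $x\to-\infty$, so it is the separatrix. The solution $\rho_1$ is auxiliary.

### B. The exponentially small wave

If $\rho$ and $\tilde\rho$ solve (15), then $\psi=p_0(\rho-\tilde\rho)$ satisfies

$$\psi''+(\omega^2+W)\psi=0,\qquad W=G-g'-g^2-\omega^2\int_0^1\big[1+N'(\tilde\rho+s(\rho-\tilde\rho))\big]ds . \tag{17}$$

Equivalently,

$$X_\pm=\psi\mp i\psi'/\omega,\qquad X_\pm'=\pm i\omega X_\pm\pm iW\psi/\omega . \tag{18}$$

Suppose both solutions obey (16) on a segment $t=a+iy$, $|y|\le y_0$. Then $|W|\le C/d^2$ and $\int|W/\omega|\,dy\le C/K$.

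Integrate (18) for $X_-$ downwards from the top of the segment, and for $X_+$ upwards from the bottom. In the supremum norm with weight $e^{(y_0-|y|)\operatorname{Re}\omega}$, the integral terms have norm at most $C/K$. For large $K$ this gives

$$|X_\pm(a+iy)|\le2m\,e^{-(y_0-|y|)\operatorname{Re}\omega}, \tag{19}$$

where $m$ is the largest value of $|X_\pm|$ at the two ends. The constant $K$ is fixed from now on.

Let $\psi=p_0(\rho_0-\rho_1)$. Its size near the singularity is given by the following lemma, proved in Appendix B.

**Lemma 2.** *For each fixed $r\ge K$, the value of $X_-/\omega_0$ at $t=i\pi/2-ir/\omega_0$ tends to a limit $-2iJ(r)$ as $\Lambda\to\infty$. As $r\to\infty$, $e^rJ(r)\to2\theta$, where $\theta$ is a real nonzero constant.*

Apply (19) with $a=0$, where $m\le C\omega_0$. On the upper half of the segment, (18) then gives $|(e^{i\omega t}X_-)'|\le Cd^{-2}|e^{-\pi\omega/2}|$. Integrating from $0$ to $i\pi/2-ir/\omega_0$, we obtain

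$$\omega_0^{-1}e^{\pi\omega/2}X_-(0)=-2ie^rJ(r)+O(1/r)+o(1).$$

Let first $\Lambda\to\infty$ and then $r\to\infty$. The value $X_+(0)$ is found by complex conjugation. The result is

$$\psi(0)=o(1)\,\Gamma,\qquad \psi'(0)=(1+o(1))\,\omega\Gamma,\qquad \Gamma=-4\theta\omega e^{-\pi\omega/2}. \tag{20}$$

**Lemma 3.** *Let $0\le\operatorname{Re}t_1\le\min(R,\frac32\omega_0)$, $|\operatorname{Im}t_1|\le\frac12$ and $|\operatorname{Im}(\omega t_1)|\le1$. Then $\rho_0$ continues along the segment $[0,t_1]$. On this segment $\rho_0-\rho_1$ and its derivative are exponentially small, and*

$$\psi=\Gamma\,(\sin\Omega t+o(1)),\qquad \psi'=\omega\Gamma\,(\cos\Omega t+o(1)). \tag{21}$$

*Proof.* Continue $\rho_0$ as long as $|\rho_0-\rho_1|\le\omega_0^{-3}$. Then $W=O(1)$.

Where $1\le\operatorname{Re}t\le R-1$, Cauchy's inequalities give $\rho_1',\rho_1''=O(\omega_0^{-2})$. Hence $\omega^2(\rho_1-1)=-G+O(\omega_0^{-2})$ by (15), and

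$$W=4G-g'-g^2+O(\omega_0^{-1}).$$

In the same region $g+1$ and $g'$ are $O(e^{-2\operatorname{Re}t}+e^{-2(R-\operatorname{Re}t)})$. It follows that $\int|W-2|\,|dt|\le C$ along the segment.

Since $\operatorname{Im}(\Omega t)$ is bounded there, variation of constants and (20) give (21). Finally $|p_0|\ge ce^{-\operatorname{Re}t}$ and $\pi/2>3/2$, so $\rho_0-\rho_1$ and its derivative are $O(e^{-\omega_0/20})$. The continuation therefore reaches $t_1$. ∎

## 5. QUANTIZATION OF THE COMPLEXES

### A. Kinks held together by the field

Suppose $R\le\frac32\omega_0$, and let $|\omega-\omega_0|\le1/R$. Lemma 3 applies with $t_1=R$, where $u=2\pi$ and $g=0$. By (10), a real $\omega$ corresponds to an eigenvalue exactly when $\rho_0'(R)=0$.

We first show that $\rho_1'(R)$ is negligible. The function $\rho_1(2R-t)$ also solves (15). Apply (19) with $a=R$ to $p_0(t)[\rho_1(t)-\rho_1(2R-t)]$. At the ends of this segment

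$$|p_0|=\frac{4\cosh R\,\cos y_0}{\sinh^2R+\cos^2y_0}\le\frac{C\omega_0}{\Lambda^2},$$

so $m\le C\omega_0\Lambda^{-2}$. Therefore

$$p_0(R)\rho_1'(R)=O(\Lambda^{-2})\,\omega\Gamma . \tag{22}$$

Combining (21) and (22), we find

$$F(\omega):=\frac{p_0(R)\rho_0'(R)}{\omega\Gamma}=\cos\Omega R+o(1). \tag{23}$$

The function $F$ is analytic in the disc. Cauchy's inequality at its centre gives $F'(\omega)=-R(\sin\Omega R+o(1))$ for real $\omega$.

So in the range $\omega\ge\frac23R$ the zeros of $F$ are simple. There is exactly one near each point $\Omega R=\pi(n-\frac12)$, and there are no others.

### B. Kinks held together by the field and the radiation

Suppose now $R\ge\frac54\omega_0$, which includes $h=0$. Then $\mu\le4e^{-5\omega_0/2}$. Near the centre of the complex the wave need not be small compared with the slow motion, so we return to Eq. (6).

*Normal modes.* Put $w=u-2\pi$ and

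$$S=\frac{w_{xx}+k^2w}{k^2+\kappa^2},\qquad T=w-S,\qquad Y_\pm=S_x\pm\kappa S,\qquad Z_\pm=T_x\pm ikT .$$

Let $q=(k^2+\kappa^2)/\omega^2=1+O(\omega^{-2})$. Equations (6) and (7) become

$$\partial_xY_\pm=\pm\kappa Y_\pm+f,\qquad \partial_xZ_\pm=\pm ikZ_\pm-f,\qquad f=O(\mu|w|+|w|^3), \tag{24}$$

$$q\,(Y_+Y_--Z_+Z_-)=16\mu+O(\mu|w|^2+|w|^4). \tag{25}$$

We shall use the expansions $\kappa=1+O(\omega^{-2})$ and $k/\kappa=\Omega+O(\omega^{-3})$.

For real $\omega$, the separatrix satisfies $(k^2+\kappa^2)S_x=\omega^2U_x+\kappa^2u_x>0$. So $S$ has at most one zero, and a complex exists exactly when $T=0$ at such a zero.

*Initial data.* Let $|\omega-\omega_0|\le\frac14$, and measure $x$ from the point $t_*=\omega_0^2/\omega$. Lemma 3 applies with $t_1=t_*$. At this point $w=-4e^{-t_*}$ and $p_0=4e^{-t_*}$, up to relative errors $O(e^{-\omega_0/2})$.

The solution of (6) defined by $\rho_1$ is analytic for $|x|\le3$, and there $w=O(e^{-\omega_0})$ and $f=O(e^{-3\omega_0})$. Integrating the equations for $Z_\pm$ from $x=\mp2i$ to $0$ shows that this solution has $Z_\pm(0)=O(e^{-3\omega_0})$.

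At $t_*$ the solutions defined by $\rho_0$ and $\rho_1$ have the same value of $w$. By (9), (10) and (7), their derivatives differ by

$$\delta w_x=\tfrac23\psi+o(\Gamma),\qquad \delta w_{xx}=\tfrac23\psi'+o(\omega\Gamma),\qquad \delta w_{xxx}=-\tfrac23\omega^2\psi+o(\omega^2\Gamma).$$

Using (21), we obtain for the separatrix

$$Z_\pm(0)=\mp\tfrac23i\,\Gamma e^{\pm i\Omega t_*}(1+o(1)),\qquad Y_-(0)=8e^{-t_*}\big(1+O(\omega_0^{-2})\big). \tag{26}$$

Define $\nu$ by $qY_+(0)Y_-(0)=16(\mu+\nu)$. It is analytic in $\omega$, and (25) and (26) give

$$\nu=(\Theta^2+o(1))\,\omega^2e^{-\pi\omega},\qquad \Theta=\tfrac23|\theta|. \tag{27}$$

In the disc $|\arg\nu|\le\pi/4+o(1)$, so $|\mu+\nu|$ is comparable with $\mu+|\nu|$. Put

$$B=4\sqrt{(\mu+\nu)/q},\qquad L=\ln\frac2{\sqrt{\mu+\nu}} .$$

Then $1.2\,\omega_0\le\operatorname{Re}L\le1.6\,\omega_0$.

*The linear passage.* If $f$ is dropped from (24), the solution is $Y_\pm=Be^{\pm\kappa(x-x_c)}$, where

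$$\kappa x_c=\ln\big(Y_-(0)/B\big)=L-t_*+O(\omega_0^{-2}).$$

The phase of the wave at $x_c$ is

$$\phi_*=kx_c+\frac1{2i}\ln\Big(-\frac{Z_+(0)}{Z_-(0)}\Big)=\Omega L+o(1). \tag{28}$$

Here we take the branch for which the second term is $\Omega t_*+o(1)$.

These estimates hold in a disc of fixed radius, so they may be differentiated. At $\omega=\omega_0$ we have $\nu>0$ and $\nu'/\nu=-\pi+o(1)$. Thus $L'>0$ and $\phi_*'\ge1.1\,\omega_0$. Also $dx_c/d\omega=O(1)$ for $|\omega-\omega_0|\le\frac18$.

*The nonlinear passage.* Restrict $\omega$ to $|\omega-\omega_0|\le1/\omega_0$. Then $\operatorname{Im}(kx)$ is bounded on the segment $[0,x_c]$ and in the disc $|x-x_c|\le1/\omega_0$.

As long as $w=O(e^{-\omega_0})$ on these sets, we have $f=O(e^{-3\omega_0})$. Since $|e^{\kappa x}|\le Ce^{0.6\omega_0}$, Duhamel's formula shows that $Y_\pm$ and $Z_\pm$ differ from the linear solution by $O(e^{-2.4\omega_0})$. This in turn confirms the bound on $w$.

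Both $|B|$ and $|Z_\pm(0)|$ exceed $e^{-1.6\omega_0}$. By Rouché's theorem, $S$ has a simple zero $x_0=x_c+O(e^{-0.8\omega_0})$. This zero is analytic in $\omega$ and real for real $\omega$. The exact phase is

$$\phi=\frac1{2i}\ln\Big(-\frac{Z_+(x_0)}{Z_-(x_0)}\Big)=\phi_*+O(e^{-\omega_0/2}).$$

One more use of Cauchy's inequality gives, for real $\omega\le\frac45R$,

$$\phi=\Omega L+o(1),\qquad \frac{d\phi}{d\omega}\ge\omega . \tag{29}$$

For real $\omega$, the angle $\phi$ modulo $\pi$ depends only on the separatrix. The construction with $\omega_0=\omega$ selects a branch that is continuous in $(\omega,h)$. The eigenvalue condition $T(x_0)=0$ reads $\cos\phi=0$, and by (29) its roots are simple.

### C. The branches

Fix a large $\Lambda_0$. For a given $h$, consider real $\omega$ with $\Lambda=\omega\min(1,R)\ge\Lambda_0$. Give an eigenvalue the label $n$ if

- $\omega\ge\frac23R$ and $|\Omega R-\pi(n-\frac12)|<1$, or
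- $\omega\le\frac45R$ and $\phi=\pi(n-\frac12)$.

Within each range, successive eigenvalues have successive labels.

If the first range does not cover all admissible $\omega$, the two ranges overlap in the interval $[\frac23R,\frac45R]$, which contains eigenvalues. On the overlap $\nu/\mu=O(\omega^2e^{-(\pi-3)\omega})$, so $\phi=\Omega R+o(1)$ and the two labels agree.

Thus all eigenvalues with $\Lambda\ge\Lambda_0$ form one consecutively labelled sequence. By (23) and (29), the labels satisfy

$$c\Lambda\le n\le C\Lambda^2 . \tag{30}$$

The first label is at most $C\Lambda_0^2$. Hence there is an $n_0$, independent of $h$, such that each $n\ge n_0$ labels exactly one eigenvalue $\alpha_n(h)$, and this eigenvalue has $\Lambda>\Lambda_0$.

The eigenvalue condition is $u_{xx}=0$ at $u=2\pi$ in the first range, and $T=0$ at $S=0$ in the second. Both crossings are transversal, so both conditions are analytic in $(\omega,\mu)$, including at $\mu=0$. Their roots in $\omega$ are simple and the labels are locally constant. By the implicit function theorem, $\alpha_n(h)$ is real-analytic on $[0,\infty)$.

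The quantity $\Lambda$ is comparable with $\alpha^{-1/2}(1+h)^{-1}$. So for small $c_0$, (30) shows that every eigenvalue below $c_0(1+h)^{-2}$ has a label $n\ge n_0$. By Section 3 the other eigenvalues are finite in number. This proves part (a) of Theorem 2.

By (30), $n\to\infty$ implies $\Lambda\to\infty$ uniformly in $h$. In the second range, (5) follows from (27) and (29), because $L=\operatorname{arsinh}(h+\nu)^{-1/2}+O(h+\nu)$. In the first range, take $\nu=\Theta^2\omega^2e^{-\pi\omega}$. Since $h\ge e^{-2R}\ge e^{-3\omega}$, the left side of (5) equals $\Omega R+o(1)$, and (5) follows from (23). This proves part (b).

## 6. DEPENDENCE ON THE FIELD AND VELOCITIES OF THE COMPLEXES

In zero field, (5) reads $\frac\pi2\omega^2-\omega\ln(\Theta\omega/2)+o(\omega)=\pi n$. Therefore

$$\frac1{\alpha_n(0)}=2n+\frac{\sqrt{2n}}{\pi}\Big(\ln\frac{\Theta^2n}{2}+o(1)\Big). \tag{31}$$

So $\alpha_n(0)\sim1/(2n)$. The approximation of [4], which is close to the first few computed levels, has the wrong power of $n$.

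For $h\ge h_0>0$ the term $\nu$ is negligible. Uniformly in this range,

$$\alpha_n(h)=\frac{\big(\operatorname{arsinh}h^{-1/2}\big)^2}{\pi^2(1+h)\big(n-\frac12+o(1)\big)^2}. \tag{32}$$

The transition between (31) and (32) occurs at exponentially weak fields. Substituting $h=e^{-a\sqrt{2n}}$ with fixed $a>0$ in (5), we find

$$\lim_{n\to\infty}2n\,\alpha_n\big(e^{-a\sqrt{2n}}\big)=\min\big(1,\ a^2/\pi^2\big). \tag{33}$$

Next, let $A_j(h)$ be the $j$-th largest eigenvalue. Then $A_j\ge\alpha_{n_0+j}$. Combining (30) with Theorem 1, we obtain for **every** $j\ge1$ and $h\ge0$

$$\frac{c}{j^2(1+h)^2}\le A_j(h)\le\frac3{(2+3h)^2}, \tag{34}$$

with an absolute constant $c>0$. This proves the order $h^{-2}$ conjectured in [4]. By (32), all limit points of $h^2\alpha_n(h)$ as $h\to\infty$ have the form $\pi^{-2}(n-\frac12+o(1))^{-2}$.

In both models $\alpha$ increases with $|V|$. So no complex with $|V|<1$ moves faster than the exact one.

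In model (2) a complex requires $\alpha\ge\beta$. As $\beta\to0$, the number of radiationless speeds in $[0,1)$ is asymptotic to $1/(2\beta)$ for $h=0$, and to $R/\big(\pi\sqrt{\beta(1+h)}\big)$ for fixed $h>0$. The regularized model has infinitely many speeds $V_n\sim\sqrt{\alpha_n/\beta}$ for every $\beta>0$.

## 7. SUMMARY AND DISCUSSION

The spectrum of $4\pi$-complexes is discrete, and its upper edge is the explicit solution (3). Its highly excited part consists of simple analytic branches, which extend from zero field to arbitrarily strong fields.

The rule (5) has a direct interpretation. The factor $\operatorname{arsinh}(h+\nu)^{-1/2}$ is half the distance between the kinks of a wobbler in the field $h+\nu$. The standing wave between the kinks thus draws them together in the same way as the field does. The rule requires an odd number of half-wavelengths to fit into the distance between them.

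Some questions remain open. The constants $n_0$ and $\Theta$ are not evaluated here, and the finitely many eigenvalues outside the series are bounded but not enumerated. In particular, we have not proved that the label $n$ equals the rank of the eigenvalue. Stability and complexes of higher charge are not considered.

## APPENDIX

### A. Proof of Lemma 1

Put $\chi_\pm=\rho-1\mp i\rho'/\omega$ and

$$H=-2g\rho'-G\rho+\omega^2[N(\rho)+\rho-1].$$

Equation (15) is equivalent to $\chi_\pm'=\pm i\omega\chi_\pm\mp iH/\omega$. We solve it in the form

$$\chi_\pm(t)=\mp\frac i\omega\int_{t_\pm}^te^{\pm i\omega(t-s)}H(s)\,ds . \tag{35}$$

In $D_1$ with $R<\infty$, the points $t_+$ and $t_-$ are the bottom and top vertices, and the paths are straight. In the unbounded domains the paths are rays parallel to the slanted sides, coming from below for $\chi_+$ and from above for $\chi_-$.

Every path stays in the domain and is inclined at least $45^\circ$ to the real axis. So the exponential in (35) is at most $e^{-\omega_0|t-s|/2}$ in modulus.

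In both domains $\omega_0d\ge K/2$. Hence $d(t)\le d(s)(1+\omega_0|t-s|)$, and

$$\int e^{-\omega_0|t-s|/2}d(s)^{-2}|ds|\le\frac{C}{\omega_0d(t)^2}.$$

Use the norm $\sup(\omega_0d)^2\max|\chi_\pm|$ on functions continuous in the domain and analytic inside it. At $\chi=0$ we have $H=-G$, so the image of zero under (35) has norm at most an absolute constant $C_0$. On the ball of radius $2C_0$,

$$|\delta H|\le C\omega_0^2\big[(\omega_0d)^{-1}+(\omega_0d)^{-2}\big]|\delta\chi|\le CK^{-1}\omega_0^2|\delta\chi| .$$

For large $K$ the map (35) is therefore a contraction of this ball, uniformly in $\omega$. Its fixed point is analytic in $\omega$ and satisfies (16). Reality follows from uniqueness and the symmetry of the domains.

### B. Proof of Lemma 2

*The inner limit.* Put $t=i\pi/2+\tau/\omega_0$. As $\Lambda\to\infty$, the other poles of $g$ recede to infinity in the $\tau$-plane. Also

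$$\omega/\omega_0\to1,\qquad g/\omega_0\to-1/\tau,\qquad p_0/\omega_0\to-2i/\tau .$$

The domains become $\mathcal D_0=\{\operatorname{Re}\tau\le0,\ \operatorname{Im}\tau\le|\operatorname{Re}\tau|-K\}$ and its mirror image $\mathcal D_1$ in the imaginary axis.

By (15), (16) and the Arzelà–Ascoli theorem, subsequences of $\rho_j$ converge locally in $C^1$ on $\mathcal D_j$. Each limit $P_j$ satisfies

$$P''-\frac2\tau P'+\frac9{4\tau^2}P=N(P),\qquad |P-1\mp iP'|\le2C_0|\tau|^{-2}. \tag{36}$$

A solution with this bound satisfies the limiting form of (35), with rays coming from infinity. The contraction estimate of Appendix A shows that it is unique, so the whole family converges.

Uniqueness holds in the same way on each of the two wedges $|\operatorname{Im}\tau|\le|\operatorname{Re}\tau|-K$. Consequently $P_0$ is real for $\tau\le-K$, $P_1$ is real for $\tau\ge K$, and $P_1(\tau)=\overline{P_0(-\bar\tau)}$.

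On the half-axis $\tau=-ir$, $r\ge K$, the function $\Psi=(P_0-P_1)/\tau$ is therefore real. As in (17), it satisfies $\Psi_{rr}=(1+O(r^{-2}))\Psi$. Since it is bounded, standard asymptotic integration gives

$$e^r\Psi\to\theta,\qquad e^r\Psi_r\to-\theta,$$

with $\theta$ real. Moreover $\theta=0$ only if $\Psi\equiv0$. Since $\psi/\omega_0\to-2i\Psi$, the lemma holds with $J=\Psi-\Psi_r$, provided $\theta\ne0$.

*The constant $\theta$ is not zero.* Suppose $P_0=P_1$ on the half-axis. Then they form one analytic function $P$ on $\{|\tau|>K,\ \operatorname{Im}\tau\le0\}$, real on the real axis. By reflection, $P$ is analytic in a full neighbourhood of infinity, with $P=1+O(\tau^{-2})$.

Put $v=\ln(2/\tau^2)$ and $\zeta=\int P^{-2/3}d\tau=\tau+O(1/\tau)$. By (10) and (36),

$$v_\zeta v_{\zeta\zeta\zeta}-\tfrac12v_{\zeta\zeta}^2+\tfrac12v_\zeta^2=e^v,\qquad\text{hence}\qquad v_{\zeta\zeta\zeta\zeta}+v_{\zeta\zeta}=e^v .$$

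With $\zeta=i\eta$, the function $\varphi=v-\ln(2/\zeta^2)$ has a convergent expansion $\sum_{j\ge2}a_j\eta^{-j}$ for large $|\eta|$. It satisfies

$$\varphi_{\eta\eta}-2\eta^{-2}\varphi=\varphi_{\eta\eta\eta\eta}+12\eta^{-4}+2\eta^{-2}(e^\varphi-1-\varphi).$$

Comparing coefficients gives $a_2=3$, $a_3=0$ and, for $j\ge4$,

$$[j(j+1)-2]\,a_j=(j-2)(j-1)j(j+1)\,a_{j-2}+2b_j .$$

Here $b_j$ is the coefficient of $\eta^{-j}$ in $e^\varphi-1-\varphi$. It is a polynomial with nonnegative coefficients in $a_2,\dots,a_{j-2}$.

By induction all $a_j\ge0$, and $a_j\ge(j-2)(j-1)a_{j-2}$. Thus $a_{2j}\ge3\,(2j-1)!$, and the series diverges for every $\eta$. This contradiction proves that $\theta\ne0$.

## REFERENCES

1. M. Peyrard and M.D. Kruskal, Physica D **14**, 88 (1984).
2. G.L. Alfimov, V.M. Eleonskii, N.E. Kulagin, and N.V. Mitskevich, Chaos **3**, 405 (1993).
3. M.M. Bogdan and A.M. Kosevich, in *Nonlinear Coherent Structures in Physics and Biology*, edited by K.H. Spatschek and F.G. Mertens (Plenum, New York, 1994), p. 373.
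4. M.M. Bogdan, A.M. Kosevich, and G.A. Maugin, *Soliton-complex dynamics in strongly dispersive medium*, arXiv:patt-sol/9902009.
5. A. Champneys and Yu.S. Kivshar, Phys. Rev. E **61**, 2551 (2000); arXiv:patt-sol/9911006.
6. G.L. Alfimov, Nelineinaya Dinamika **5**, 585 (2009).
7. G.L. Alfimov, E.V. Medvedeva, and D.E. Pelinovsky, Phys. Rev. Lett. **112**, 054103 (2014); arXiv:1309.0183.
8. G.L. Alfimov, A.S. Malishevskii, and E.V. Medvedeva, arXiv:1312.5091.
9. I. Baldomá, M. Guardia, and D.E. Pelinovsky, *On a countable sequence of homoclinic orbits arising near a saddle-center point*, arXiv:2412.01563.
10. R. Barrio, V. Gelfreich, J.T. Lázaro, and J.R. Pacha, *Singularly embedded solitons and Stokes phenomenon in the fifth order KdV equation*, arXiv:2611.18102.
11. D.C. Calvo and T.R. Akylas, Physica D **101**, 270 (1997).
12. A. Mielke, P. Holmes, and O. O'Reilly, J. Dyn. Diff. Equat. **4**, 95 (1992).
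13. I. Baldomá, M. Giralt, and M. Guardia, *Coorbital homoclinic and chaotic dynamics in the restricted 3-body problem*, arXiv:2312.13819.
14. M.D. Kruskal and H. Segur, Stud. Appl. Math. **85**, 129 (1991).
15. Y. Pomeau, A. Ramani, and B. Grammaticos, Physica D **31**, 127 (1988).
16. C.J. Amick and J.B. McLeod, Arch. Rational Mech. Anal. **109**, 139 (1990).
17. L.A. Peletier and W.C. Troy, *Spatial Patterns: Higher Order Models in Physics and Mechanics* (Birkhäuser, Boston, 2001).
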